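\documentclass[12pt, reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
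\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\begin{document}

\title[Curves without automorphisms and with fixed rank]{Infinitely many curves without automorphisms of any genus and rank two, and of large genus and prescribed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $g\geq 3$. We construct infinitely many curves of genus $g$ over $K$ with trivial geometric automorphism group whose Jacobians have geometric endomorphism ring $\Z$ and rank exactly $2$ over $K$. In all sufficiently large genera we obtain any prescribed rank $r\geq 2$, provided that $r$ is even if $K$ contains a primitive cube root of unity. In particular, every $r\geq 2$ occurs over $\Q$. Such curves have no twists. We control their Selmer groups by prescribing degenerations at auxiliary primes and applying Kai's theorem on linear patterns of primes.
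\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over a number field $K$. The group $\Jac(X)(K)$ is finitely generated, and one would like to know which ranks it can have when $K$ and $g$ are fixed.

Geometry supplies families whose rank is \emph{at least} a given number; see for instance \cite{Shioda}. To determine the rank of infinitely many members, one must also control infinitely many Selmer groups. In large genus this is usually done by twisting, which requires an automorphism of the curve. A general curve of genus $g\geq3$ has no automorphisms, and its Jacobian has no extra endomorphisms. We therefore consider the set
\[
\mathcal{G}(K,g)=\left\{r \;\colon\;
\begin{array}{l}
\text{there are infinitely many curves $X/K$ of genus $g$ with}\\
\Aut(X_{\overline K})=1,\ \End(\Jac(X)_{\overline K})=\Z,\ \Rank(\Jac(X)(K))=r
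\end{array}\right\},
\]
where curves are counted up to isomorphism over $\overline K$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ be a number field.
\begin{enumerate}
\item We have $2\in\mathcal{G}(K,g)$ for every $g\geq 3$.
\item Let $r>2$ be an integer, assumed to be even if $K$ contains a primitive cube root of unity. Then $r\in\mathcal{G}(K,g)$ for every $g\geq 36^{r-2}$.
\end{enumerate}
The curves can be chosen to be trigonal and to satisfy $\Sha(\Jac(X)/K)[3]=0$.
\end{theorem}

The range of $g$ in (1) is optimal, because every curve of genus at most two has a non-trivial geometric automorphism. The theorem does not determine $\mathcal{G}(K,g)$. In particular, we do not obtain the ranks $0$ and $1$, or odd ranks over fields containing $\sqrt{-3}$. We explain why in Section~\ref{sec:question}.

\subsection{Motivation}
Over any number field there are infinitely many elliptic curves of rank $0$, by Mazur and Rubin \cite{MR}, and of rank $1$, by Koymans and Pagano \cite{KP25} and Zywina \cite{Zyw25}. Zywina \cite{Zyw26} has since reached all ranks up to $4$. The results in positive rank combine descent with additive combinatorics, as in the solutions of Hilbert's tenth problem for rings of integers \cite{KP24,ABHS}.

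In higher genus, twists of rank $0$ are provided by Yu \cite{Yu} and Smith \cite{Smith}. Koymans and Morgan \cite{KM} found absolutely simple hyperelliptic Jacobians of rank $1$ in every genus and over every number field, answering a question of Gajovi\'c and Park. Gajovi\'c and Park \cite{GP} obtained rank $2$ in every genus from fibre products of twists. Their Jacobians are isogenous to products, and they point out that absolutely simple Jacobians are the harder case. All of these curves are hyperelliptic. For other curves there are bounds on average ranks, for example in twist families of cyclic trigonal curves \cite{BKLS,SW} and in some families of genus $3$ and $4$ \cite{RT}.

Theorem~\ref{thm:main} reaches the rank of \cite{GP} with Jacobians that are absolutely simple, allows arbitrarily large ranks, and removes the need for automorphisms.

\subsection{Our strategy}
We use the quotients $X$ of the curves
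\[
z^3=\prod_{i=1}^{g+1}\frac{s-a_i}{s+a_i}
\]
by the involution $(s,z)\mapsto(-s,1/z)$. The automorphism of order three does not descend to $X$. It does give a descent by $\sqrt{-3}$ which computes the rank of $\Jac(X)$, with coefficients in a module $M^+\oplus M^-$ that is independent of the $a_i$.

The two fixed points of the involution account for rank two. To obtain more points, we move the $a_i$ in blocks, arranged so that the product above is identically a cube at further values of $s$. The discriminant of the resulting family is a product of linear and bilinear forms. Two successive applications of Kai's theorem \cite{Kai} make all of these forms prime.

The main step is to choose congruence conditions which force every Selmer class to come from a known point, whatever the residue symbols among the large primes may be. Three degenerations are used. A collision $a_i=a_j$ detects the unwanted classes. The degeneration $a_i=0$ tightens the local condition on $M^-$, and the collapse of all $\pm a_i$ onto two points tightens the local condition on $M^+$.

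Several ingredients come from earlier work. The explicit descent map is that of Schaefer \cite{Schaefer} and Poonen--Schaefer \cite{PS}; see \cite{BFT} for a related descent in genus two. Shrinking Selmer groups by auxiliary primes goes back to Swinnerton-Dyer's method \cite{CSS} and to \cite{MR}. Zywina \cite{Zyw25,Zyw26} specialises non-isotrivial elliptic surfaces using Kai's theorem, and adjusts the ratio of two dual Selmer groups with two types of multiplicative fibres. Our blocks are switching components in the sense of discrete tomography.

\medskip
\noindent\textbf{Notation.} We fix a primitive cube root of unity $\zeta$ and put $K'=K(\zeta)$. Dimensions are over $\F_3$ unless the context says otherwise, and $\be_1,\dots,\be_m$ is the standard basis of $\F_3^m$. For a finite set of places $S$, the ring of $S$-integers is $\Oh_S$, and $H^1(\Oh_S,M)\subseteq H^1(K,M)$ consists of the classes unramified outside $S$.

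\subsection{Brief summary of the content of the article}
Section~\ref{sec:curves} sets up the descent and computes its local conditions. In Section~\ref{sec:families} we construct the families, perform the descent over their function fields, and determine their generic endomorphism rings. In Section~\ref{sec:specialisation} we specialise and prove Theorem~\ref{thm:main}. Section~\ref{sec:question} records what remains open.

\section{Trigonal curves}\label{sec:curves}

\subsection{The curves and their Galois closures}
Let $m=g+1\geq4$, and let $a_1,\dots,a_m\in K^\times$ be such that $\cB=\{\pm a_1,\dots,\pm a_m\}$ has $2m$ elements. Put $e(a_i)=1$ and $e(-a_i)=-1$. The smooth projective curve
\begin{equation}\label{eq:Y}
Y_0\colon z^3=\prod_{p\in\cB}(s-p)^{e(p)}
\end{equation}
has genus $2g$. We write $P_p$ for its unique point above $p\in\cB$. The automorphisms
\[
\sigma(s,z)=(s,\zeta z),\qquad \iota(s,z)=(-s,1/z)
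\]
generate $S_3$, and the fixed points of $\iota$ are $P_0=(0,(-1)^m)$ and $P_\infty=(\infty,1)$. Hence $X=Y_0/\langle\iota\rangle$ has genus $g$. The function $s^2$ has degree $3$ on $X$. It is totally ramified over each $a_i^2$ and simply ramified over $0$ and $\infty$.

Let $Y$ be the twist of $Y_0$ by $\iota$ along $K'/K$, so that $Y=Y_0$ if $\zeta\in K$. Since $\iota\sigma\iota=\sigma^{-1}$, both automorphisms are defined over $K$ on $Y$, and $X=Y/\langle\iota\rangle$. Put
\[
J=\Jac(X),\qquad A=\Jac(Y),\qquad \lambda=\sigma-\sigma^{-1}\in\End(A).
\]
We have $1+\sigma+\sigma^2=0$ on $A$, so $\lambda^2=-3$. By \cite{PS,Schaefer}, $A[\lambda]$ is the $\F_3$-vector space of degree zero combinations of the $P_p$, modulo the single relation $\operatorname{div}(z)=\sum_p e(p)P_p$.

\begin{lemma}\label{lem:rank}
We have
\[
\dim A(K)/\lambda A(K)=\Rank(J(K))+\begin{cases} g&\text{if }\zeta\notin K,\\ 2g&\text{if }\zeta\in K.\end{cases}
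\]
If $A(K)$ surjects onto $\Sel_\lambda(A/K)$, then $\Sha(J/K)[3]=0$.
\end{lemma}

\begin{proof}
The $\iota$-invariant part of $A(K)\otimes\Q$ is $J(K)\otimes\Q$, and $\lambda$ interchanges the two eigenspaces of $\iota$. Thus $\Rank(J(K))$ is the rank of $A(K)$ over $\Z[\sigma]$. The second term is $\dim A[\lambda](K)$, because Galois acts on the points $P_p\in Y(\overline K)$ through $\mathrm{Gal}(K'/K)$, whose non-trivial element, if any, acts by $p\mapsto-p$.

Under the last hypothesis $\Sha(A/K)[\lambda]=0$, so $\Sha(A/K)[3]=0$. The claim follows because the composite of the natural maps $J\to A\to J$ is multiplication by $2$.
\end{proof}

\subsection{Descent by $\sqrt{-3}$}
Let
\[
V=\Big\{f\colon\cB\to\F_3 \;:\; \sum_p e(p)f(p)=0\Big\}\Big/\{\text{constants}\}.
\]
It is the direct sum of its even part $V^+$ and its odd part $V^-$. In the coordinates $f_i=f(a_i)$,
\[
V^+=\F_3^m/\langle(1,\dots,1)\rangle,\qquad V^-=\Big\{f\in\F_3^m:\sum_i f_i=0\Big\}.
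\]
Both have dimension $g$, and $\langle f,f'\rangle=\sum_i f_if'_i$ is a perfect pairing between them.

The Rosati adjoint of $\lambda$ is $-\lambda$, so $A[\lambda]$ carries a perfect Weil pairing $e_\lambda$. Pairing with the classes $P_p-P_q$ gives an isomorphism of Galois modules
\[
A[\lambda]\cong M^+\oplus M^-,\qquad M^+=V^+\otimes\mu_3,\qquad M^-=V^-\otimes\Z/3\Z.
\]
Here we use $\zeta$ to identify $\Z/3\Z$ with the twist of $\mu_3$ by the character of $K'/K$.

\begin{lemma}\label{lem:pairing}
The modules $M^\pm$ are isotropic for $e_\lambda$, and the pairing between them is induced by $\langle\,,\rangle$, up to a sign.
\end{lemma}

\begin{proof}
It suffices to show that, up to a global sign, $T=P_p-P_q$ corresponds to $e(p)1_p-e(q)1_q\in V$. Indeed, $e_\lambda$ is then given by $\pm\sum_{p}e(p)f(p)f'(p)$.

Work over $\overline K$ and embed $Y$ in $A$ using a ramification point $P_{p_0}$. The cover $w^3=(s-p)/(s-q)$ of $Y$ is obtained by pulling back $\lambda\colon A\to A$ and pushing out along $e_\lambda(T,\cdot)$. If $\lambda b=P_{p'}-P_{p_0}$, then $\sigma b-b=\pm(P_{p'}-P_{p_0})$, with a fixed sign. Hence one lift of $\sigma$ to the cover acts on the fibre above $P_{p'}$ by $e_\lambda(T,P_{p'}-P_{p_0})^{\pm1}$.

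Now consider the lift fixing $w$. It acts trivially above $P_{p'}$ for $p'\neq p,q$. Above $P_p$ and $P_q$ it multiplies the fibre coordinates $wz^{-e(p)}$ and $wz^{e(q)}$ by $\zeta^{-e(p)}$ and $\zeta^{e(q)}$. The two lifts differ by a constant deck transformation, which gives the claim.
\end{proof}

For a field $L\supseteq K'$, the Kummer map $\delta\colon A(L)\to V\otimes L^\times$ is given by
\begin{equation}\label{eq:delta}
\delta(P-P_\infty)=\big(s(P)-p\big)_{p\in\cB},
\end{equation}
extended to closed points by taking norms \cite{PS,Schaefer}. For $P=P_p$, the coordinate at $p$ is determined by the relation defining $V$. For $P\in Y_0(K)$ we put
\[
\delta^+(P)=\delta(P+\iota P-2P_\infty),\qquad \delta^-(P)=\delta(P-\iota P).
\]
These classes lie in the even and odd parts, respectively, and
\begin{equation}\label{eq:deltapm}
\delta^\pm(P)_i=(s(P)-a_i)(s(P)+a_i)^{\pm1}\qquad\text{if } s(P)\neq\pm a_i,\infty.
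\end{equation}
The class $\delta^+(P)$ always comes from $A(K)$, and $\delta^-(P)$ does if $\zeta\in K$.

For a place $v$, let $\cL_v\subseteq H^1(K_v,A[\lambda])$ be the image of $A(K_v)$. By Tate duality it is its own annihilator. It is stable under $\iota$, so $\cL_v=\cL_v^+\oplus\cL_v^-$, and the groups $\cL_v^\pm\subseteq H^1(K_v,M^\pm)$ are exact annihilators of each other. Likewise $\Sel_\lambda(A/K)=\Sel^+\oplus\Sel^-$.

The group $\cL_v$ is a locally constant function of $(a_i)\in K_v^m$. Indeed, finitely many divisors generating it deform with the curve without changing their images under $\delta$, and its dimension is fixed by self-duality.

\subsection{Local conditions}
Let $L\supseteq K'$ be a complete discretely valued field of residue characteristic other than $3$, over which \eqref{eq:Y} is defined. Write $\val\colon V\otimes L^\times\to V$ for the map induced by the valuation, and put
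\[
R=\val(\delta(A(L)))=R^+\oplus R^-.
\]
Suppose that $\cB$ is integral. A \emph{cluster} is the set of all elements of $\cB$ in one residue class. A cluster $I$ is \emph{balanced} if $e(I)=\sum_{p\in I}e(p)$ is divisible by $3$. If $I$ is balanced, let $R_I\subseteq V$ be spanned by the indicator function $1_I$. Otherwise, let $R_I$ consist of all $f$ supported on $I$ with $\sum_p e(p)f(p)=0$.

\begin{lemma}\label{lem:clusters}
Suppose that within each cluster all differences of distinct elements have the same valuation. Then $R\subseteq\sum_I R_I$. Equality holds if all these valuations are $1$.
\end{lemma}

\begin{proof}
Every element of $A(L)$ is represented by a rational divisor avoiding the fibres above $\cB\cup\{\infty\}$. For a closed point $P$ outside these fibres, consider the vector of valuations of the $s(P)-p$ in the residue field of $P$. If $s(P)$ is not integral, this vector is constant. Otherwise it is supported on one cluster $I$, and satisfies the relation defining $V$ by \eqref{eq:Y}. By the ultrametric inequality, all but at most one of its entries on $I$ are equal. If $I$ is balanced, the relation forces the remaining entry to agree with the others modulo $3$. This proves the inclusion.

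If the differences in $I$ have valuation $1$, then $\val\delta(P_p-P_\infty)=1_I-e(I)e(p)1_p$ for $p\in I$. These vectors span $R_I$.
\end{proof}

The substitution $s\mapsto1/s$, $p\mapsto1/p$ preserves the shape of \eqref{eq:Y} and does not change $\delta$ on divisors of degree zero. We may therefore also apply the lemma in the coordinate $1/s$.

If $L=K_v$, self-duality shows that the unramified part of $\cL_v^\pm$ consists of the unramified classes with values in $(R^\mp)^\perp\subseteq V^\pm$. In particular,
\begin{equation}\label{eq:dimL}
\dim\cL_v^\pm=g+\dim R^\pm-\dim R^\mp .
\end{equation}

\section{Families with many sections}\label{sec:families}

\subsection{Our constructions}\label{subsec:blocks}
Fix $k\geq0$, and let $c$ run over $\{\pm1,\dots,\pm k\}$. A \emph{block} is a set of signed points $(u,v)\in\Z^2$ of one of the following two types.
\begin{itemize}
\item A translate of $\sum_c\{0,h_c\}\cdot(c,1)$, with $4^k$ points. The sign of a point is $-1$ raised to the number of non-zero summands.
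\item A translate of $\sum_c\{0,h_c,h'_c\}\cdot(c,1)$, with $9^k$ points, all of sign $+1$.
\end{itemize}
For $k=0$ a block is a single point of sign $+1$. In every block,
\begin{equation}\label{eq:lines}
\text{the signs on each line $u-cv=\text{constant}$ add up to $0$ modulo $3$.}
\end{equation}

Take $B\geq3$ blocks, the first of which is of the first type, with $m=g+1\geq4$ points in total. Denote the points by $(u_i,v_i)$, their signs by $\epsilon_i$, and the block containing the $i$th point by $b(i)$. We choose the integers $h_c,h_c'$ and the translations, separately for each block, so that the following hold.
\begin{enumerate}
\item[(C1)] The $u_i$ are distinct and positive, and the $v_i$ are distinct. Each $v_i$ in the first block is smaller than each $v_j$ in the second.
\item[(C2)] If a value $|(u_i-u_j)/(v_i-v_j)|$ occurs both within the first block and within the second, then it lies in $\{1,\dots,k\}$.
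\end{enumerate}
This is possible. If two points of a block differ in at least two summands, the quotient in (C2) is a non-constant rational function of the parameters of that block. So a generic choice gives (C2) and distinct coordinates within each block, and suitable translations then give (C1).

Let $x=(t_0,t_1,\dots,t_B,w_0,w_1)$ be variables, and define
\[
N_i=t_{b(i)}+u_it_0,\qquad D_i=w_1+v_iw_0,\qquad s_i=\frac{N_i}{D_i},\qquad a_i=\epsilon_is_i .
\]
Note that $e(s_i)=\epsilon_i$. For $i\neq j$, the forms $N_iD_j\pm N_jD_i$ are bilinear of rank two, hence geometrically irreducible. Let $\cF$ be a set of representatives, up to scalars, of these forms together with all $N_i$ and $D_i$. Section~\ref{sec:curves} gives curves $X_x$ and $Y_x$, with Jacobians $J_x$ and $A_x$, parametrised by
\[
U=\mathbb{A}^{B+3}\setminus\bigcup_{F\in\cF}\{F=0\}.
\]

For $1\leq c\leq k$ put $\gamma_c=ct_0/w_0$. Then
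\begin{equation}\label{eq:gamma}
\gamma_c\mp s_i=\frac{ct_0w_1\mp w_0t_{b(i)}\mp(u_i\mp cv_i)t_0w_0}{w_0D_i}.
\end{equation}
By \eqref{eq:lines}, the right-hand side of \eqref{eq:Y} is a cube in $\Q(x)$ at $s=\gamma_c$. We obtain points $Q_c\in Y_0(\Q(x))$ with $s(Q_c)=\gamma_c$. We call
\[
P_{a_1},\dots,P_{a_m},\quad P_0,\quad Q_1,\dots,Q_k
\]
the \emph{known points}.

\subsection{Descent over the function field}
Let $F\in\cF$. The valuation $\ord_F$ satisfies the hypothesis for equality in Lemma~\ref{lem:clusters}, after passing to $1/s$ if $F=D_i$. Let $R_F=R_F^+\oplus R_F^-$ be the resulting subspace of $V$.

Call a pair $(i,j)$ \emph{separated} if $b(i)\neq b(j)$. For such a pair, let $F_{ij},F'_{ij}\in\cF$ define the divisors $a_i=a_j$ and $a_i=-a_j$. The coefficients of these forms determine $\{i,j\}$, so no further collisions occur along them. Thus
\begin{equation}\label{eq:RF}
R^\pm_{F_{ij}}=\langle\be_i-\be_j\rangle,\quad
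R^\pm_{F'_{ij}}=\langle\be_i\pm\be_j\rangle,\quad
R^+_{N_i}=R^+_{D_i}=\langle\be_i\rangle,\quad
R^-_{N_i}=R^-_{D_i}=0 .
\end{equation}
Along every other member of $\cF$, all collisions take place within a single block.

Put $\bR^\pm=\bigoplus_{F\in\cF}R_F^\pm$. We identify $\xi=(\xi_F)\in\bR^\pm$ with $\sum_F\xi_F\otimes F\in V^\pm\otimes\Q(x)^\times$. Represent each $\xi_F$ by the function on $\cB$ that vanishes on all one-element clusters, and put
\[
\xi_i=\prod_F F^{\xi_F(a_i)},
\]
with exponents in $\{0,1,2\}$. Then $\xi_i$ involves only $N_i$, $D_i$, and forms along which $a_i=\pm a_j$ for some $j\neq i$.

By Lemma~\ref{lem:clusters} and \eqref{eq:deltapm}, for a known point $P$ we can write
\begin{equation}\label{eq:known}
\delta^\pm(P)=\kappa^\pm(P)+(\text{an element of }V^\pm\otimes\Q^\times),\qquad \kappa^\pm(P)\in\bR^\pm.
\end{equation}
Let $\bK^\pm\subseteq\bR^\pm$ be the span of the $\kappa^\pm(P)$.

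\begin{proposition}\label{prop:generic}
We have $\dim\bK^+=g+k+2$ and $\dim\bK^-=g+k$. Moreover, every non-zero coset of $\bK^\pm$ in $\bR^\pm$ contains an element $\xi$ for which there is a separated pair $(i,j)$ such that $\xi_{F_{ij}}=0$ and $\xi_i/\xi_j$ is not a cube in the geometric function field of $\{F_{ij}=0\}$.
\end{proposition}

\begin{proof}
Suppose that a coset $\xi+\bK^\pm$ contains no such element. We reduce $\xi$ to zero by subtracting elements of $\bK^\pm$. For separated $(i,j)$, put
\[
n_{ij}=\ord_{F_{ij}}\xi_i,\qquad n'_{ij}=\ord_{F'_{ij}}\xi_i\qquad\text{in }\F_3 .
\]
By \eqref{eq:RF}, $n_{ji}=-n_{ij}$ and $n'_{ji}=\pm n'_{ij}$. For the class $\kappa^\pm(P_{a_l})$ we have $n_{il}=1$ and $n'_{il}=\pm1$, and the entries not involving $l$ vanish.

Let $E=\overline\Q(t_0,w_0,w_1)$. Over $E$, each $a_i$ is a non-constant affine function of $t_{b(i)}$. Let $i,j,l$ lie in three different blocks, and suppose that $n_{ij}=0$. Then $\xi_i/\xi_j$ is a cube on $a_i=a_j$. Among the forms occurring in $\xi_i$ and $\xi_j$, only $F_{il}$ and $F_{jl}$ vanish along the divisor $a_l=a_i$ of this hypersurface, and only $F'_{il}$ and $F'_{jl}$ vanish along $a_l=-a_i$. All four vanish simply. Therefore
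\begin{equation}\label{eq:triangle}
n_{ij}=0\quad\Longrightarrow\quad n_{il}=n_{jl}\ \text{ and }\ n'_{il}=n'_{jl}.
\end{equation}

\emph{Step 1.} Fix $i_0$ in the first block and $j_0$ in the second. Subtracting multiples of the $m-1$ classes $\kappa^\pm(P_{a_l})$ with $l\neq i_0$, we arrange that $n_{i_0j}=0$ for all $j$ outside the first block and $n_{j_0i}=0$ for all $i$ inside it. Now apply \eqref{eq:triangle} three times. Triangles through $i_0$ show that $n$ vanishes on pairs outside the first block. Triangles through $j_0$ show that it vanishes between the first block and any block other than the second. Triangles through the third block deal with the remaining pairs. Hence all $n_{ij}$ vanish.

\emph{Step 2.} By \eqref{eq:triangle}, $n'_{il}$ now depends only on $l$, say $n'_{il}=n'_l$, and $n'_l=\pm n'_i$ for separated pairs. For the sign $-$, going round a triangle gives $n'=0$. For the sign $+$, the function $n'$ is constant. We make it vanish by subtracting a multiple of $\sum_l\kappa^+(P_{a_l})$, which has $n=0$ and $n'=2$.

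\emph{Step 3.} Now $\xi_i$ is a rational function of $a_i$ over $E$. Comparing these functions on the hypersurfaces $a_i=a_j$, we find a single $\Phi\in E(T)^\times$, a product of linear factors, with $\xi_i=\Phi(a_i)$ modulo cubes for all $i$. Let $\nu(\gamma)\in\F_3$ be the order of $\Phi$ at $\gamma\in E$.

If $\nu(\gamma)\neq0$, then for every $i$ the divisor $a_i=\gamma$ is one of $s_i=0$, $s_i=s_j$ or $s_i=-s_j$, with $j\neq i$ in the block of $i$. Accordingly, $\epsilon_i\gamma$ equals
\[
0,\qquad \frac{(u_i-u_j)t_0}{(v_i-v_j)w_0},\qquad\text{or}\qquad\frac{(u_i-u_j)t_0}{2w_1+(v_i+v_j)w_0}.
\]
Take $i$ in the first block and then in the second. Condition (C1) excludes the third expression, and (C2) leaves only $\gamma\in\{0,\pm\gamma_1,\dots,\pm\gamma_k\}$.

For $1\leq c\leq k$, choose $i,j$ in the first block on one line $u-cv=\text{constant}$, with $\epsilon_i=1$ and $\epsilon_j=-1$. Let $F$ define the divisor $s_i=s_j=\gamma_c$. By \eqref{eq:gamma}, the cluster of $s_i$ along $F$ corresponds to the points of the block on that line, so it is balanced. Hence $\xi_F(s_i)=\xi_F(s_j)$, which says that $\nu(\gamma_c)=\pm\nu(-\gamma_c)$. By \eqref{eq:deltapm}, subtracting a multiple of $\kappa^\pm(Q_c)$ makes both orders vanish.

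For the sign $-$ we have $\nu(0)=0$ by \eqref{eq:RF}. For the sign $+$ we achieve this by subtracting a multiple of $\kappa^+(P_0)$. At this point each $\xi_i$ is a power of $D_i$. Since the $\xi_i$ agree modulo cubes, $\xi=0$.

The successive normalisations also show that the classes used are linearly independent. There are $(m-1)+1+k+1$ of them for the sign $+$, and $(m-1)+k$ for the sign $-$. They span $\bK^\pm$, because $\kappa^-(P_0)=0$ and the relation $\operatorname{div}(z)$ gives $\sum_l\kappa^-(P_{a_l})=0$.
\end{proof}

\subsection{Endomorphisms and automorphisms}

\begin{proposition}\label{prop:End}
The family $X_x$ is not isotrivial. For $x\in U(K)$ outside a thin set, $\End(J_{x,\overline K})=\Z$ and $\Aut(X_{x,\overline K})=1$.
\end{proposition}

\begin{proof}
We study the monodromy on $H=H^1(X_x(\mathbb{C}),\Z)$. For $n\in\F_3^m$ with $\sum_i n_i=0$, a cube root of $\prod_i(s^2-a_i^2)^{n_i}$ defines a class $\theta(n)\in H/3H$. The map $\theta$ is injective because the triple cover $X_x\to\mathbb{P}^1$ is not Galois. Its image $\Theta$ has dimension $g$ and is fixed pointwise by monodromy.

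Let $(i,j)$ be separated, and let $x$ be near a general point of $F_{ij}=0$. Take a small disc in the $s^2$-line containing $a_i^2$ and $a_j^2$. Its preimage $\Sigma$ has an equation $w^3=(s^2-a_i^2)(s^2-a_j^2)$ and is a torus with a disc removed. This gives an orthogonal decomposition $H=E_{ij}\oplus E_{ij}^\perp$ with $E_{ij}=H^1(\Sigma,\Z)$. The local monodromy $T_{ij}$ is trivial on $E_{ij}^\perp$. On $E_{ij}$ it is the square of the monodromy of a cusp, so it has order $3$.

The class $\theta(\be_i-\be_j)$ is trivial outside $\Sigma$, so it lies in $E_{ij}/3E_{ij}$. From the equation of $\Sigma$, the component of $\theta(n)$ in $E_{ij}/3E_{ij}$ is $(n_j-n_i)\theta(\be_i-\be_j)$. These statements persist when we transport all $E_{ij}$ to one very general base point. They have two consequences.
\begin{enumerate}
\item[(a)] For separated pairs $(i,j)$ and $(j,l)$, the lattices $E_{ij}$ and $E_{jl}$ are not orthogonal.
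\item[(b)] The sum of the $E_{ij}$ has rank at least $2g-1$. Indeed, $\Theta$ is isotropic and is contained in the reduction of this sum. Pairing with $\Theta$ maps the reduction onto the span of the functionals $n_i-n_j$, which has dimension at least $g-1$.
\end{enumerate}

The isotypic factors of the geometric generic Jacobian decompose $H\otimes\Q$ into orthogonal subspaces of even dimension, which monodromy permutes. If $T_{ij}$ moved one of them, it would permute three cyclically, and $T_{ij}-1$ would have rank at least $4$. So $T_{ij}$ preserves each of them. The image $E_{ij}\otimes\Q$ of $T_{ij}-1$ is irreducible under $T_{ij}$, so it lies in one of these subspaces. By (a) this subspace is the same for all pairs, and by (b) it is all of $H\otimes\Q$. Thus the geometric generic endomorphism algebra is simple.

Next let $x$ approach a general point of $N_1=0$. The preimage of a small disc containing $0$ and $a_1^2$ is an annulus, whose core is pinched in the limit. The complement of the annulus is connected, because the cover is totally ramified over $a_2^2$. Hence a power $T$ of the local monodromy is a non-trivial transvection, and the family is not isotrivial. After passing to a further power, $T$ commutes with the endomorphism algebra. This simple algebra then acts on the line $(T-1)H\otimes\Q$, so it equals $\Q$.

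Outside a thin set, specialisation preserves the $\ell$-adic Galois image and hence the geometric endomorphism algebra \cite[\S1]{Noot}. For such $x$, the group $\Aut(X_{x,\overline K})$ embeds in $\Z^\times=\{\pm1\}$. An automorphism acting as $-1$ would be a hyperelliptic involution, and a trigonal curve of genus at least $3$ has none.
\end{proof}

\section{Specialisation over any number field}\label{sec:specialisation}

\begin{theorem}\label{thm:specialisation}
Let $K$ be a number field, and consider a family as in \S\ref{subsec:blocks}. For every thin set $\mathcal{T}\subseteq U(K)$ there is $x\in U(K)\setminus\mathcal{T}$ with $\Sha(J_x/K)[3]=0$ and
\[
\Rank(J_x(K))=\begin{cases}k+2&\text{if }\zeta\notin K,\\ 2k+2&\text{if }\zeta\in K.\end{cases}
\]
\end{theorem}

If $\zeta\notin K$, we will arrange that the large bad primes are inert in $K'$. Classes with values in $M^-$ cannot ramify at such primes. Accordingly, \emph{if $\zeta\notin K$, we replace $\bR^-$ and $\bK^-$ by $0$ throughout this section}. The spaces $R_F^-$ keep their meaning.

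\subsection{Local data}
For $F\in\cF$ and a prime $\q$, an \emph{$F$-point at $\q$} is a point $x_\q\in\Oh_\q^{B+3}$ at which $F$ has valuation $1$ and all other members of $\cF$ are units. Fix a finite set of places $S_0$, containing those above $6\infty$, with the following properties.
\begin{itemize}
\item The ring $\Oh_{S_0}$ is principal, and primes outside $S_0$ have norm greater than $\#\cF$.
\item The numbers $u_i$, and $u_i\pm u_j$ and $v_i-v_j$ for $i\neq j$, are $S_0$-units. So are the constants in \eqref{eq:known} and the scalars relating the forms $N_iD_j\pm N_jD_i$ to their representatives in $\cF$.
\item For each $F\in\cF$ there are $F$-points at all $\q\notin S_0$.
\end{itemize}
At an $F$-point outside $S_0$, the clusters are those along $F$. Lemma~\ref{lem:clusters} therefore gives $R=R_F$ over $K_\q(\zeta)$. If $\q$ is inert in $K'$, restriction and trace show that we still have $\val(\cL_\q^+)=R_F^+$.

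\begin{definition}
A \emph{datum} $\sD=(S,(x_v)_{v\in S})$ consists of a finite set $S\supseteq S_0$ and points $x_v\in U(K_v)$. An \emph{extension} of $\sD$ is obtained by adding finitely many primes and points. The datum is \emph{admissible} if $\zeta\in K$, or if the quadratic Hilbert symbols satisfy
\[
\prod_{v\in S}(F(x_v),-3)_v=-1\qquad\text{for all }F\in\cF .
\]
\end{definition}

Adding primes that split in $K'$ preserves admissibility. Given a datum, let $\cL_v^\pm$ be the local conditions attached to $x_v$, and put
\[
W^\pm(\sD)=\{\alpha\in H^1(\Oh_S,M^\pm):\alpha_v\in\cL_v^\pm\text{ for all }v\in S\}.
\]
For $\xi\in\bR^\pm$, write $\xi(x_v)=\sum_F\xi_F\otimes F(x_v)\in H^1(K_v,M^\pm)$. The local Tate pairings define
\[
[\,,]\colon W^\mp(\sD)\times\bR^\pm\longrightarrow\F_3,\qquad [\alpha,\xi]=\sum_{v\in S}\langle\alpha_v,\xi(x_v)\rangle_v .
\]
Let $W_0^\mp(\sD)$ be its left kernel and $Z^\pm(\sD)$ its right kernel.

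By Poitou--Tate duality \cite[I.4.10]{Milne}, the images of $H^1(\Oh_S,M^+)$ and $H^1(\Oh_S,M^-)$ in the local cohomology at $S$ are exact annihilators. Hence
\begin{equation}\label{eq:PT}
\xi\in Z^\pm(\sD)\iff
\begin{array}{l}\text{there is $\beta\in H^1(\Oh_S,M^\pm)$ such that}\\ \beta_v+\xi(x_v)\in\cL_v^\pm\text{ for all }v\in S.\end{array}
\end{equation}
Specialising the known points shows that $\bK^\pm\subseteq Z^\pm(\sD)$; by local constancy we may assume here that $t_0w_0\neq0$ at each $x_v$.

Finally, suppose that we add to $\sD$ a prime that splits in $K'$, at which the group of valuations is $R$. By the Greenberg--Wiles formula \cite[8.7.9]{NSW} and \eqref{eq:dimL},
\begin{equation}\label{eq:GW}
\dim W^+-\dim W^-\quad\text{changes by}\quad\dim R^+-\dim R^- .
\end{equation}

Our aim is an admissible datum with $Z^\pm=\bK^\pm$ and $W_0^\pm=0$ for both signs.

\subsection{Auxiliary primes}
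Call a prime outside $S$ \emph{neutral for $S$} if it splits completely in the finite extension of $K$ generated by $\zeta$, the cube roots of all $S$-units, and all cyclic cubic extensions unramified outside $S$. Every class in $H^1(\Oh_S,M^\pm)$ is trivial at such a prime.

\begin{lemma}\label{lem:nonconstant}
Every admissible datum has an admissible extension with $Z^+=\bK^+$ and $Z^-=\bK^-$.
\end{lemma}

\begin{proof}
When a neutral prime is added, the old elements of $W^+$ and $W^-$ survive and their pairings are unchanged. So neither $Z^+$ nor $Z^-$ grows. It therefore suffices to remove a given $\xi\in\bR^\pm\setminus\bK^\pm$ from $Z^\pm$ by adding one neutral prime.

Since $Z^\pm$ always contains $\bK^\pm$, we may take $\xi$ and $(i,j)$ as in Proposition~\ref{prop:generic}. Choose a large prime $\q$ neutral for $S$. By the Lang--Weil estimate, the hypersurface $F_{ij}=0$ has a smooth point $\bar x$ over $\Oh_K/\q$ at which the other members of $\cF$ do not vanish and $\xi_i/\xi_j$ is not a cube.

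The ring $\Oh_S$ is principal and its units are cubes modulo $\q$. By class field theory, there is a cubic character $\eta$ that is trivial at all places of $S$ and ramified exactly at $\q$. Put
\[
\alpha=(\be_i-\be_j)\otimes\eta\in H^1(\Oh_{S\cup\{\q\}},M^\mp).
\]
This makes sense for $M^+$ too, since that case arises only when $\zeta\in K$.

We claim that $\bar x$ lifts to an $F_{ij}$-point $x_\q$ with $\alpha_\q\in\cL_\q^\mp$. For any such lift, $\cL_\q^\pm$ is spanned by its unramified part and the specialisation $\tau$ of $\delta^\pm(P_{a_j})$. The class $\alpha_\q$ is orthogonal to the unramified part, by \eqref{eq:RF}. Its pairing with $\tau$ vanishes exactly when $\eta_\q$, viewed as a character of $K_\q^\times$, is trivial on $\tau_i/\tau_j$. Modulo cubes, $\tau_i/\tau_j$ is $F_{ij}(x_\q)^2$ times a unit determined by $\bar x$. By Hensel's lemma we can make $F_{ij}(x_\q)$ any uniformiser. Since $\eta_\q$ is non-trivial on units, the claim follows.

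Add $(\q,x_\q)$ to the datum. Then $\alpha\in W^\mp$, and
\[
[\alpha,\xi]=\pm\eta_\q\big((\xi_i/\xi_j)(x_\q)\big)\neq0 .
\]
Hence $\xi\notin Z^\pm$ for the extended datum.
\end{proof}

The next lemma supplies the degeneration that restricts $M^+$ without allowing it to ramify.

\begin{lemma}\label{lem:collapse}
Let $(i,j)$ be separated and let $\q'$ be neutral for $S$. There is $x_{\q'}\in U(K_{\q'})$ such that every $F(x_{\q'})$ with $F\in\cF$ is a cube, $R^+=0$, and $R^-$ is spanned by a vector $\rho$ with $\rho_i\neq\rho_j$.
\end{lemma}

\begin{proof}
Choose signs $\omega_1,\dots,\omega_B$ such that the numbers $\rho_l=\omega_{b(l)}\epsilon_l$ satisfy $\rho_i\neq\rho_j$ and $\sum_l\rho_l\equiv0\pmod 3$. If $k\geq1$, the congruence is automatic by \eqref{eq:lines}. If $k=0$, it can be arranged using the remaining $m-2\geq2$ signs.

Let $\varpi$ be a uniformiser at $\q'$, and take
\[
t_0=\varpi^3,\qquad t_b=\omega_b\quad(1\leq b\leq B),\qquad w_0=0,\qquad w_1=1 .
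\]
Then $D_l=1$ and $s_l=\omega_{b(l)}+u_l\varpi^3$. Each $F(x_{\q'})$ is the product of an $S_0$-unit, a power of $\varpi^3$ and a principal unit, so it is a cube.

There are two clusters: $I=\{\omega_{b(l)}s_l\}$ near $1$, and $-I$ near $-1$. Both are balanced, and all differences within them have valuation $3$. In $V$, each of $1_I$ and $1_{-I}$ spans the line through $\rho\in V^-$. So $R\subseteq\langle\rho\rangle$ by Lemma~\ref{lem:clusters}. At $s=1+\varpi$, the right-hand side of \eqref{eq:Y} is $(\varpi/2)^{e(I)}$ times a principal unit, hence a cube. The resulting point has valuation vector $1_I$, which gives equality.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $\sD$ be admissible, and suppose that $W_0^+(\sD)$ or $W_0^-(\sD)$ is non-zero. Then there is an admissible extension $\sD'$ with $Z^\pm(\sD')\subseteq Z^\pm(\sD)$ for both signs and
\[
\dim W^+(\sD')+\dim W^-(\sD')=\dim W^+(\sD)+\dim W^-(\sD)-1 .
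\]
\end{lemma}

\begin{proof}
\emph{Case 1: there is $0\neq\alpha\in W_0^-(\sD)$.} Some coordinate $\alpha_i$ is a non-trivial cubic character, and it remains non-trivial over $K'$. Choose $\q\notin S$, split in $K'$, at which $\alpha_i$ is non-trivial. Obtain $\sD'$ by adding an $N_i$-point at $\q$. By \eqref{eq:RF}, $\cL_\q^-$ consists of the unramified classes with trivial $i$th coordinate. So $W^-(\sD')$ is a hyperplane in $W^-(\sD)$ not containing $\alpha$. By \eqref{eq:GW}, $\dim W^+$ is unchanged.

For $\xi\in\bR^+$, the valuation of $\xi(x_\q)$ lies in $\langle\be_i\rangle$. Hence $\q$ contributes nothing to the pairing of $\xi$ with $W^-(\sD')$. As $\alpha$ lies in the left kernel, it follows that $Z^+(\sD')=Z^+(\sD)$.

For $\xi\in\bR^-$, the class $\xi(x_\q)$ is unramified. Any $\beta$ as in \eqref{eq:PT} for $\sD'$ is then unramified at $\q$. Hence $Z^-(\sD')\subseteq Z^-(\sD)$.

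\emph{Case 2: there is $0\neq\alpha\in W_0^+(\sD)\subseteq V^+\otimes\Oh_S^\times$.} There is a separated pair $(i,j)$ for which $\alpha_i/\alpha_j$ is not a cube in $K$, and hence not in $K'$. Choose $\q\notin S$, split in $K'$, at which it is not a cube, and write $\q\Oh_S=(\pi)$. Choose $\q'\neq\q$, neutral for $S$, at which $\pi$ is not a cube. This is possible because $K'(\sqrt[3]{\pi})/K'$ ramifies above $\q$, whereas the field defining neutrality does not. Obtain $\sD'$ by adding an $F_{ij}$-point at $\q$ and the point of Lemma~\ref{lem:collapse} at $\q'$.

Suppose that $\xi\in\bR^+$ and $\beta$ satisfy the condition in \eqref{eq:PT} for $\sD'$. Since $\xi(x_{\q'})=0$, the class $\beta$ is unramified at $\q'$, and $\langle\beta,\rho\rangle$ is a cube there. Its valuation at $\q$ lies in $\langle\be_i-\be_j\rangle$. Therefore
\[
\beta=\beta_0+n(\be_i-\be_j)\otimes\pi,\qquad \beta_0\in V^+\otimes\Oh_S^\times,\quad n\in\F_3 .
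\]
The class $\beta_0$ is trivial at $\q'$, so $\pi^{n(\rho_i-\rho_j)}$ is a cube there. Thus $n=0$ and $\beta\in H^1(\Oh_S,M^+)$. This proves that $Z^+(\sD')\subseteq Z^+(\sD)$.

Taking $\xi=0$, we see that $W^+(\sD')$ consists of those $\beta\in W^+(\sD)$ for which $\beta_i/\beta_j$ is a cube at $\q$. This is a hyperplane not containing $\alpha$. Its elements are trivial at $\q'$, and at $\q$ they are unramified and orthogonal to $R^-_{F_{ij}}$. So their pairing with $\bR^-$ is unchanged, and $Z^-(\sD')=Z^-(\sD)$. In \eqref{eq:GW}, the primes $\q$ and $\q'$ contribute $0$ and $-1$, so $\dim W^-$ is unchanged.
\end{proof}

\subsection{Prime values}
We use Kai's extension of the Green--Tao--Ziegler theorem in the following qualitative form.

\begin{theorem}[Kai]\label{thm:Kai}
Let $S$ be a finite set of places of $K$ containing the archimedean ones. Let $\ell_1,\dots,\ell_n$ be pairwise non-proportional linear forms over $\Oh_S$ in $d\geq2$ variables. Suppose that for each prime $\p\notin S$ their product is non-zero at some point of $(\Oh_S/\p)^d$. Let $\Omega_v\subseteq K_v^d$ be a non-empty open set for each finite $v\in S$, and a non-empty open cone for each real $v$.

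Then there is $y\in\Oh_S^d$, lying in every $\Omega_v$, such that $\ell_1(y),\dots,\ell_n(y)$ generate distinct non-zero prime ideals of $\Oh_S$. These can be taken outside any given finite set.
\end{theorem}

This follows from the asymptotic formula of \cite[Theorems 12.1 and 13.1]{Kai}, applied to a coset of a lattice on which the valuations of the $\ell_j$ at the finite places of $S$ are constant. The vectors for which two of the ideals coincide, or one lies in a given finite set, contribute negligibly. For two variables see also \cite[Proposition 13.2]{Kai}.

\begin{lemma}\label{lem:realise}
Let $\sD$ be an admissible datum. There is $x\in U(K)\cap\Oh_S^{B+3}$, arbitrarily close to $x_v$ at all finite $v\in S$, such that the $F(x)$ with $F\in\cF$ generate distinct prime ideals $\p_F$ of $\Oh_S$. If $\zeta\notin K$, we can arrange that all $\p_F$ are inert in $K'$.
\end{lemma}

\begin{proof}
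Write $x=(t,w)$. First apply Theorem~\ref{thm:Kai} to the forms $D_i$. We take $w$ close to the prescribed value at the finite places of $S$, and close to the prescribed ray at the real places. The members of $\cF$ involving $t$ are pairwise non-proportional over $K(w_0,w_1)$, by Gauss's lemma. They remain so after specialising $w$, apart from finitely many ratios $(w_0:w_1)$. We avoid these ratios by shrinking one of the local neighbourhoods.

Now fix $w$. The remaining members of $\cF$ are linear forms in $t$. None of them vanishes identically modulo a prime $\p\notin S$, because $N_i$ and $N_j$ are linearly independent modulo $\p$, and $D_i(w)$ and $D_j(w)$ are coprime. Since the norm of $\p$ exceeds $\#\cF$, their zero sets do not cover $(\Oh_S/\p)^{B+1}$. A second application of Theorem~\ref{thm:Kai} gives $t$, with new primes distinct from the old ones, and with each $F(x)$ having the sign of $F(x_v)$ at every real $v$.

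For a close enough approximation, $F(x)/F(x_v)$ is a square at all $v\in S$. If $\zeta\notin K$, admissibility and Hilbert reciprocity give $(F(x),-3)_{\p_F}=-1$, so $\p_F$ is inert in $K'$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:specialisation}]
By \cite[Theorem 3.5.3]{Serre}, there is a finite set of primes $S_1$, disjoint from $S_0$, such that $\mathcal{T}$ is not dense in $\prod_{v\in S_1}U(K_v)$. Choose a datum on $S_0\cup S_1$ whose component at $S_1$ lies outside the closure of $\mathcal{T}$. If $\zeta\notin K$, make it admissible by adding, for each $F$ with the wrong sign, an $F$-point at a new prime inert in $K'$.

By Lemma~\ref{lem:nonconstant}, this datum has admissible extensions with $Z^\pm=\bK^\pm$. Among them choose $\sD$ with $\dim W^++\dim W^-$ minimal. Lemma~\ref{lem:constant} shows that $W_0^\pm(\sD)=0$.

Take $x$ as in Lemma~\ref{lem:realise}. With a close enough approximation, $x\notin\mathcal{T}$, the local conditions of $A_x$ at $S$ are those of $\sD$, and every $F(x)/F(x_v)$ is a cube. After perturbing one $x_v$, we may also assume that $t_0w_0\neq0$ at $x$. By Lemma~\ref{lem:clusters}, Selmer classes are unramified outside $S$ and the primes $\p_F$, and taking valuations at the $\p_F$ gives a map
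\[
\partial\colon\Sel^\pm\longrightarrow\bR^\pm .
\]

If $\alpha\in\Sel^\pm$ and $\xi=\partial\alpha$, then $\beta=\alpha-\xi(x)$ is unramified outside $S$. So \eqref{eq:PT} gives $\xi\in Z^\pm(\sD)=\bK^\pm$.

If $\partial\alpha=0$, then $\alpha\in W^\pm(\sD)$. For any $\xi'\in\bR^\mp$, global reciprocity gives
\[
[\alpha,\xi']=-\sum_{F\in\cF}\langle\alpha,\xi'(x)\rangle_{\p_F}.
\]
As $\alpha$ is unramified at $\p_F$, the term at $\p_F$ depends on $\xi'(x)$ only through its valuation $\xi'_F$. This is also the valuation of an element of $\cL^\mp_{\p_F}$, to which $\alpha$ is orthogonal. Every term therefore vanishes, and $\alpha\in W_0^\pm(\sD)=0$.

Thus $\partial$ embeds $\Sel^\pm$ in $\bK^\pm$. By \eqref{eq:known}, the classes in $\delta(A_x(K))$ given by the known points already map onto $\bK^\pm$. Hence
\[
A_x(K)/\lambda A_x(K)\cong\Sel_\lambda(A_x/K)\cong\bK^+\oplus\bK^- .
\]
By Proposition~\ref{prop:generic}, this space has dimension $g+k+2$ if $\zeta\notin K$, and $2g+2k+2$ if $\zeta\in K$. Lemma~\ref{lem:rank} completes the proof.
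\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), take $k=0$ and $g+1$ blocks. For (2), take $k=r-2$ if $\zeta\notin K$, and $k=(r-2)/2$ otherwise. Then $k\geq1$ and $g\geq36^k$, so
\[
g+1-3\cdot4^k\geq(4^k-1)(9^k-1).
\]
The left-hand side is therefore a non-negative integral combination of the coprime numbers $4^k$ and $9^k$. So there is a configuration of $g+1$ points with at least three blocks of the first type.

Suppose that finitely many curves have already been found. The family is not isotrivial, so the parameters $x$ for which $X_x$ is geometrically isomorphic to one of them lie in a proper closed subset of $U$. Let $\mathcal{T}$ be the union of the rational points of this subset and the thin set of Proposition~\ref{prop:End}. Theorem~\ref{thm:specialisation} gives a further curve with all the required properties.
\end{proof}

\subsection{Examples over $\Q$}
Write $\prod_i(a_i+s)=f_0(s^2)+sf_1(s^2)$. The substitutions $(-1)^mz=(y-s)/(y+s)$ and $\xi=s^2$ give the plane model
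\[
X\colon f_1(\xi)\,(y^3+3\xi y)=f_0(\xi)\,(3y^2+\xi).
\]
The family with $k=0$ contains all of these curves. Hence, in each genus $g\geq3$, those whose Jacobian has rank exactly $2$ correspond to a Zariski dense set of $(a_1,\dots,a_{g+1})\in\Q^{g+1}$.

For $k=1$, the points $(0,0)$, $(1,1)$, $(-2,2)$, $(-1,3)$ with signs $+,-,-,+$ form a block. Three blocks of four points show that $3\in\mathcal{G}(\Q,11)$. More generally, $r\in\mathcal{G}(\Q,3\cdot4^{r-2}-1)$ for every $r\geq3$.

\section{A remaining question}\label{sec:question}

The restrictions on $r$ in Theorem~\ref{thm:main} come from the geometry of the families. The two simply ramified fibres of $X\to\mathbb{P}^1$ always contribute $2$ to the generic rank. Each fibre above $\gamma_c^2$ consists of a rational point and two points defined over $K(\zeta)$, so it contributes $1$ if $\zeta\notin K$ and $2$ if $\zeta\in K$. The exponential bound on the genus reflects the size of our blocks, which we have not tried to minimise.

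\begin{question}
Is there a constant $C$ such that $r\in\mathcal{G}(K,g)$ for every number field $K$, every $r\geq0$ and every $g\geq\max(3,Cr)$?
\end{question}

\end{document}
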